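\documentclass[a4paper,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\ord}{ord}
\newcommand{\bd}{\boldsymbol{\cdot}}
\newcommand{\dd}{\mathsf d}
\setlist[enumerate]{label=\rm(\roman*)}

\title{The Erd\H{o}s-Ginzburg-Ziv constant of groups with cyclic Sylow
subgroups and of other finite nonabelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $s(G)$, $\eta(G)$ and $\dd(G)$ be the Erd\H{o}s-Ginzburg-Ziv constant,
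the short product-one constant and the small Davenport constant of a finite
group $G$. Qu, Wang and Li proved that
$s(G)=\eta(G)+\exp(G)-1=\dd(G)+\exp(G)$ when $G$ is nonabelian and has a
cyclic subgroup whose index is the smallest prime divisor of $|G|$. We prove
these equalities for all groups with cyclic Sylow subgroups, for all
nonabelian groups with a cyclic normal subgroup of arbitrary prime index,
and for all sufficiently large symmetric and alternating groups. The
Zhuang-Gao conjecture follows for these groups, and in particular for every
group of squarefree order. We also show that the stabilization threshold of
every finite group is finite, which answers a question of Qu, Wang and Li.
\end{abstract}

\section{Introduction}

Erd\H{o}s, Ginzburg and Ziv \cite{EGZ} proved in 1961 that among any $2n-1$
elements of a cyclic group of order $n$ there are $n$ with sum zero. Much of
zero-sum theory has grown out of the search for the right form of this
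statement in other groups; see \cite{Survey}.

In an arbitrary finite group $G$ one looks for \emph{product-one}
subsequences, whose terms multiply to $1$ in some order. The constants
$s(G)$, $\eta(G)$ and $E(G)$ measure how many terms are needed to guarantee
a nonempty one of length $\exp(G)$, at most $\exp(G)$, and $|G|$,
respectively. The small Davenport constant $\dd(G)$ is the greatest length of
a sequence containing no nonempty one at all. Padding extremal sequences with
the identity shows that
\begin{equation}\label{eq:lower}
s(G)\geq\eta(G)+\exp(G)-1\geq\dd(G)+\exp(G).
\end{equation}
Gao \cite{Gao03} conjectured that the first inequality is an equality for
abelian groups. This is true in rank at most two \cite{Survey}, but Wang and
Zeng \cite{WZ} recently showed that it fails for $C_2^7\oplus C_6$. A related
conjecture of Zhuang and Gao \cite{ZG} states that $E(G)=\dd(G)+|G|$ for
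every finite group. The abelian case is a theorem of Gao \cite{Gao96}.

For nonabelian groups, $s(G)$ has been studied mainly in the presence of a
large cyclic subgroup, for instance in \cite{OZ,ABR}. The result closest to
ours is due to Qu, Wang and Li \cite{QWL}. They proved that both inequalities
in \eqref{eq:lower} are equalities if $G$ is nonabelian and has a cyclic
subgroup whose index is the smallest prime divisor of $|G|$. Brescia and
Mazumdar \cite{BM} have since bounded $s(G)$ for metacyclic $p$-groups. The
Zhuang-Gao conjecture is known for groups of order $pq$ \cite{Bass}, for the
metacyclic groups of \cite{QL}, for the groups of \cite{QWL} by work of Qu,
Gao and Li, and for the Heisenberg groups \cite{QW}. We refer to \cite{Qu}
for further cases and for the sharp general upper bound on $E(G)$.

A subgroup whose index is the smallest prime divisor of $|G|$ is normal.
Hence the following theorem, our main result, contains the theorem of
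\cite{QWL}.

\begin{theorem}\label{thm:main}
Let $G$ be a finite nonabelian group. Suppose that every Sylow subgroup of
$G$ is cyclic, or that $G$ has a cyclic normal subgroup of prime index. Then
$$s(G)=\eta(G)+\exp(G)-1=\dd(G)+\exp(G).$$
Moreover, if $G$ has a cyclic normal subgroup of index $p$, where $p$ is any
prime, then $\dd(G)=\frac{|G|}p+p-2$ and one of the following holds:
\begin{enumerate}
\item $\exp(G)=\frac{|G|}p$ and $s(G)=2\frac{|G|}p+p-2$;
\item $\exp(G)=|G|$ and $s(G)=|G|+\frac{|G|}p+p-2$.
\end{enumerate}
\end{theorem}

The Sylow subgroups of $G$ are all cyclic precisely when $\exp(G)=|G|$. So in
this case, which is one of the two cases of \cite{QWL}, no further hypothesis
on $G$ is needed.

Our second theorem applies to every finite group. For a multiple $N$ of
$\exp(G)$, let $s_N(G)$ be the number of terms needed to guarantee a
product-one subsequence of length $N$. Let $\alpha(G)$ be the maximum of
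$[L:L']$ over all subgroups $L$ of $G$. Let $\Delta(G)$ be the least integer
$\Delta\geq2$ such that, for every subset $X$ of $G$, each element of
$\langle X\rangle$ is a product of at most $\Delta$ elements of $X$.

\begin{theorem}\label{thm:large}
Let $G$ be a nontrivial finite group, and put $\tau=\lceil\log_2|G|\rceil$.
If $N$ is a multiple of $\exp(G)$ and
$$N\geq5\alpha(G)\Delta(G)\tau^2+200\Delta(G)^4\tau^6,$$
then $s_N(G)=\dd(G)+N$.
\end{theorem}

This answers the finiteness question in \cite[Problem 4.7]{QWL}. For groups
that are far from cyclic, $N=\exp(G)$ may already be admissible.

\begin{corollary}\label{cor:sym}
If $n$ is sufficiently large and $G$ is the symmetric or alternating group of
degree $n$, then $s(G)=\eta(G)+\exp(G)-1=\dd(G)+\exp(G)$.
\end{corollary}

To our knowledge, these are the first nonsolvable groups for which the
equalities have been established. We do not determine the value of $\dd(G)$
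for them, nor for a general group with cyclic Sylow subgroups.

Several ideas in the proofs come from earlier work. Translating by a frequent
term and adjusting the length with short zero-sum subsequences is Gao's
method \cite{Gao96}. Qu, Gao and Li used such a translation for central terms
(see \cite[Section 2.1]{Qu}). Enlarging a set of products by reordering is a
technique of Geroldinger and Grynkiewicz \cite{GG}, and growth under
conjugation is also used in \cite{Qu}. The averaging in Section 4 is of the
kind used by Olson \cite{Olson}. Case (i) of Theorem \ref{thm:main} needs only
one small change in the proof given in \cite{QWL}. The new work lies in the
case $\exp(G)=|G|$ and in Theorem \ref{thm:large}, where we have to translate
by a noncentral element.

Section 2 fixes the notation. Theorem \ref{thm:main} is proved in Section 3,
and Theorem \ref{thm:large} and Corollary \ref{cor:sym} in Section 4. Section
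5 contains consequences and open problems.

\section{Notation and terminology}

All groups are finite and multiplicative. We write $G'$ for the commutator
subgroup, $Z(G)$ for the centre, and $C_G(X)$ for the centralizer of $X$. The
\emph{stabilizer} of a nonempty subset $X$ of an abelian group is the subgroup
$\{a:aX=X\}$.

A \emph{sequence} over $G$ is a finite multiset
$S=g_1\bd\ldots\bd g_r$ of elements of $G$, and $|S|=r$ is its length. The
sequence of $j$ copies of $g$ is $g^{[j]}$. A \emph{subsequence} is a
submultiset, and $S\bd T$ is the union of $S$ and $T$ with multiplicities
added. We write $\pi(S)$ for the set of products of all the terms of $S$ in
all possible orders, so that $\pi(S)=\{1\}$ if $S$ is empty. This set lies in
a single coset of $G'$. The union of the sets $\pi(T)$ over all $j$-term
subsequences $T$ of $S$ is $\Pi_j(S)$. The sequence $S$ is \emph{product-one}
if $1\in\pi(S)$, and \emph{product-one free} if it has no nonempty
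product-one subsequence. A subset \emph{misses} those terms of $S$ that do
not belong to it.

\begin{definition}
Let $N$ be a positive multiple of $\exp(G)$.
\begin{itemize}
\item $\dd(G)$ is the maximum length of a product-one free sequence over $G$.
\item $\eta(G)$ is the least $r$ such that any $r$ terms contain a nonempty
product-one subsequence of length at most $\exp(G)$.
\item $s_N(G)$ is the least $r$ such that any $r$ terms contain a product-one
subsequence of length $N$. We put $s(G)=s_{\exp(G)}(G)$ and $E(G)=s_{|G|}(G)$.
\end{itemize}
\end{definition}

\begin{definition}
Let $g\in G$. A sequence is \emph{$g$-trivial} if its terms have an ordering
$t_1,\ldots,t_r$ with $(t_1g^{-1})\cdots(t_rg^{-1})=1$.
\end{definition}

A union of $g$-trivial sequences is $g$-trivial, and any $\dd(G)+1$ terms
contain a nonempty $g$-trivial subsequence. We also use the elementary bounds
\begin{equation}\label{eq:basic}
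s_N(G)\geq\dd(G)+N,\qquad
\dd(G)\geq\dd(K)+\dd(G/K)\quad(K\trianglelefteq G).
\end{equation}
For the first, add $1^{[N-1]}$ to a product-one free sequence. For the
second, join a product-one free sequence over $K$ to a lift of one over $G/K$.

\section{Auxiliary results and proof of Theorem \ref{thm:main}}

We first collect the results that we quote.

\begin{lemma}\label{lem:known}
Let $A$ be an abelian group.
\begin{enumerate}
\item If $\exp(A)\mid N$ and $N\geq|A|$, then $s_N(A)=N+\dd(A)\leq N+|A|-1$
{\rm(\cite{Gao96}, \cite[Theorem 3.2]{Gao03})}.
\item Over $C_p\oplus C_p$, any $4p-3$ terms contain a product-one
subsequence of length $p$ {\rm\cite{Reiher}}, and any $3p-2$ terms contain one
of length $p$ or $2p$ {\rm\cite[Theorem 6.7]{Survey}}.
\item Let $X_1,\ldots,X_r\subseteq A$ contain $1$. If $x_1\cdots x_r=1$ with
$x_i\in X_i$ holds only when every $x_i$ is $1$, then
$|X_1\cdots X_r|\geq1+\sum_i(|X_i|-1)$ {\rm\cite{Scherk}}.
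\item Let $Y$ be a sequence over $A$, let $1\leq j\leq|Y|$, and let $B$ be the
stabilizer of $\Pi_j(Y)$. If $\nu_Q$ denotes the number of terms of $Y$ in the
coset $Q$ of $B$, then
$|\Pi_j(Y)|\geq|B|\bigl(1-j+\sum_Q\min\{j,\nu_Q\}\bigr)$ {\rm\cite{DGM}}.
\end{enumerate}
\end{lemma}

The next lemma is \cite[Lemmas 3.10 and 3.8(ii)]{QWL}. Its first part is due
to Qu, Gao and Li.

\begin{lemma}\label{lem:QWL}
Let $G$ be a group and $p$ a prime.
\begin{enumerate}
\item If $p$ is the smallest prime divisor of $|G|$ and $G$ has a cyclic
subgroup of index $p$, then $E(G)=\dd(G)+|G|$.
\item Let $K$ be a cyclic normal subgroup of order $q\geq2$ with
$G/K\cong C_p\oplus C_p$. Let $T=V_1\bd\ldots\bd V_{2q-2}\bd U$, where
$|V_i|=p$, $|U|=2p$, and all the $V_i$ and $U$ are product-one modulo $K$. If
$1\notin\Pi_{pq}(T)$, then the terms of $T$ generate an abelian group.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:abelian}
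If $H$ is a cyclic normal subgroup of $G$ with $C_G(H)=H$, then every abelian
subgroup $A$ of $G$ satisfies $|A|\leq|H|$.
\end{lemma}

\begin{proof}
The group $A/(A\cap H)$ acts faithfully on $H$ by maps $y\mapsto y^r$. Let
$e$ be the greatest common divisor of $|H|$ and all the numbers $r-1$ that
occur. There are at most $|H|/e$ such maps. Their common fixed points form a
group of order $e$ containing $A\cap H$.
\end{proof}

The following two lemmas are standard in nature. We prove them in the exact
form required.

\begin{lemma}\label{lem:short}
Let $U$ be a sequence of nonidentity elements of an abelian group $A$, each
occurring at most $y$ times, and let $1\leq j\leq y$. If $U$ has no nonempty
product-one subsequence of length at most $j$, then $|U|\leq(|A|-1)y/j$.
\end{lemma}

\begin{proof}
Partition $U$ into $y$ sets, some possibly empty. The $j$ largest contain at
least $j|U|/y$ terms. Add $1$ to each of these and apply Lemma
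\ref{lem:known}(iii).
\end{proof}

\begin{lemma}\label{lem:coset}
Let $R$ be a sequence over an abelian group $A$ with $|R|\geq2|A|-2$. Then
there are a coset $gB$ of a subgroup $B$, missing at most $[A:B]-1$ terms of
$R$, and a subsequence $Y$ of $R$ with terms in $gB$, such that
$$|Y|=2|B|-2\qquad\text{and}\qquad\Pi_{|B|-1}(Y)=g^{|B|-1}B.$$
\end{lemma}

\begin{proof}
Choose $gB$ minimal among the cosets that miss at most $[A:B]-1$ terms. We may
assume $B\ne1$. The terms in $gB$ form a sequence $R_0$ with
$|R_0|\geq2|A|-1-[A:B]\geq2|B|-2$. Call a sequence over $gB$ \emph{spread} if
every coset $Q\subseteq gB$ of a subgroup of index $r>1$ in $B$ misses at
least $r-1$ of its terms. By minimality, such a $Q$ misses at least
$r[A:B]-([A:B]-1)\geq r$ terms of $R_0$. Hence $R_0$ is spread.

Suppose that $Y$ is spread and $|Y|\geq2|B|-1$. Call $Q$ \emph{tight} if it
misses exactly $r-1$ terms of $Y$. Two tight cosets, with indices $r_1$ and
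$r_2$, together miss at most $r_1+r_2-2<|Y|$ terms, so they intersect. If
neither contained the other, their intersection would have index at least
$2\max\{r_1,r_2\}$, and $Y$ would not be spread. So the tight cosets form a
chain, and some term lies in all of them. Deleting that term leaves a spread
sequence. Thus $R_0$ has a spread subsequence $Y$ of length $2j$, where
$j=|B|-1$.

Let $B_1\leq B$ be the stabilizer of $\Pi_j(Y)$, and suppose that $B_1\ne B$.
If every $\nu_Q\leq j$, the factor in parentheses in Lemma
\ref{lem:known}(iv) equals $|B|$. Otherwise exactly one $\nu_Q$ exceeds $j$,
and the factor equals $1+|Y|-\nu_Q\geq[B:B_1]$. In both cases
$|\Pi_j(Y)|\geq|B|$, so $\Pi_j(Y)=g^jB$, contrary to $B_1\ne B$. Hence
$B_1=B$, which proves the lemma.
\end{proof}

The next lemma is what allows us to translate by a noncentral element. The
number of copies of $g$ that it requires does not depend on the length of $T$.

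\begin{lemma}\label{lem:spacer}
If $T$ is a $g$-trivial sequence over $G$ and $J\geq|G'|-1$, then
$g^{|T|+J}\in\pi(T\bd g^{[J]})$.
\end{lemma}

\begin{proof}
Order $T$ as $t_1,\ldots,t_r$ so that $P_r=1$, where
$P_i=(t_1g^{-1})\cdots(t_ig^{-1})$. Start with $i=j=0$ and $X=\{1\}$, and
apply the following rules for as long as possible.
\begin{itemize}
\item If $gX\ne Xg$, replace $X$ by $gX\cup Xg$ and increase $j$ by $1$.
\item If $gX=Xg$ and $i<r$, replace $X$ by $Xt_{i+1}$ and increase $i$ by $1$.
\end{itemize}
At all times $X\subseteq\pi(t_1\bd\ldots\bd t_i\bd g^{[j]})$, so
$|X|\leq|G'|$. The first rule increases $|X|$ and the second preserves it.
Therefore the process ends with $i=r$ and $j\leq|G'|-1$.

We claim that $X$ always contains a conjugate of $P_ig^{i+j}$ by a power of
$g$. The first rule preserves this property, because the new set contains
$Xg$. When the second rule applies, $X$ is invariant under conjugation by
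$g$, so it contains $g^{i+j}P_i$. Then $Xt_{i+1}$ contains $g^{i+j}P_{i+1}g$,
which is of the required form. Hence the final set contains $g^{r+j}$, and it
remains to append $J-j$ copies of $g$.
\end{proof}

Now let $G$ be a nonabelian group with cyclic Sylow subgroups. By the theorem
of H\"older, Burnside and Zassenhaus \cite[10.1.10]{Robinson},
$G=C\rtimes M$, where $C=G'$ and $M$ are cyclic of coprime orders, $|C|$ is
odd, and $C\cap Z(G)=1$. Every subgroup of $C$ is normal in $G$. The
subgroup $F=C_G(C)=C\times Z(G)$ is cyclic, normal and self-centralizing. We
put
\begin{equation}\label{eq:notation}
n=|G|,\quad c=|C|,\quad m=|M|,\quad f=|F|,\quad k=[G:F],\quad d=\dd(G).
\end{equation}
Then $n=cm=fk$, $k\mid m$ and $k<c\leq f$. By \eqref{eq:basic},
\begin{equation}\label{eq:dlower}
d\geq f+k-2 .
\end{equation}

The following lemma is needed only for the explicit values in Theorem
\ref{thm:main}. The case $Z(G)=1$ is known, and our proof extends the rotation
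argument given for it in \cite[Section 3]{BM}.

\begin{lemma}\label{lem:d}
In the notation \eqref{eq:notation}, suppose that no element of $G\setminus F$
centralizes a nontrivial element of $C$. Then $d=f+k-2$.
\end{lemma}

\begin{proof}
Write $Z=Z(G)$, and suppose that $S$ is product-one free of length $f+k-1$.
Repeatedly remove from $S$ a shortest nonempty subsequence with product in
$F$. We obtain $V_1,\ldots,V_r$ with $|V_i|\leq k$ and $\sum|V_i|\geq f$. Fix
an ordering of each $V_i$, with product $z_i$. The $|V_i|$ proper initial
segments of $V_i$, the empty one included, have distinct products modulo $F$.
By hypothesis, conjugating an element of $F\setminus Z$ by these products
gives elements of $|V_i|$ distinct cosets of $Z$ other than $Z$. In
particular, if $z_i\notin Z$, cyclic rotation shows that $\pi(V_i)$ meets
$|V_i|$ such cosets.

Number the $V_i$ so that $z_i\in Z$ exactly for $i\leq w$, with $V_1$ longest
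among these. Then $w<|Z|$, so $r>w$ because $k|Z|<f$. Let $X$ be the set of
elements of $F$ that are products of subsequences of
$V_1\bd\ldots\bd V_{w+1}$, the empty one included. We claim that
$$|X|\geq1+|V_1|+\cdots+|V_{w+1}|.$$
This is clear for $w=0$, so let $w\geq1$. The subproducts of $z_1,\ldots,z_w$
take at least $w+1$ values, and those involving $z_1$ take at least $w$. So
$X$ has at least $w+1$ elements in $Z$ and in each of $|V_{w+1}|$ other
cosets of $Z$. Inserting $V_{w+1}$ after each initial segment of $V_1$ shows
that $X$ has at least $w$ elements in each of $|V_1|$ cosets other than $Z$.
Hence $|X|\geq(w+1)+w|V_1|+|V_{w+1}|$, which proves the claim.

Lemma \ref{lem:known}(iii), applied to $X$ and the sets $\{1\}\cup\pi(V_i)$
with $i>w+1$, now gives $f\geq1+\sum|V_i|>f$, a contradiction.
\end{proof}

We next show that a counterexample to the Zhuang-Gao equality has many terms
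in an abelian subgroup.

\begin{lemma}\label{lem:core}
In the notation \eqref{eq:notation}, let $k\geq3$ and $m\geq4$, and suppose
that $E(G/K)=\dd(G/K)+|G/K|$ for every nontrivial subgroup $K$ of $C$. If
$|S|=n+d$ and $1\notin\Pi_n(S)$, then some abelian subgroup of $G$ misses at
most $n/2+2$ terms of $S$.
\end{lemma}

\begin{proof}
We delete terms of $S$ in stages. Stage $i$ begins with a sequence $R_i$ over
a nonabelian subgroup $L_i$, where $R_0=S$ and $L_0=G$. Put $K_i=L_i'$ and
$w_i=[L_i:K_i]$. By Lemma \ref{lem:known}(i), we can delete at most $2w_i-2$
terms from $R_i$ so that the remaining sequence $R_i^*$ has product in $K_i$
and length divisible by $w_i$.

Given disjoint pairs $(a_1,b_1),(a_2,b_2),\ldots$ of terms of $R_i^*$, put
$$u_j=a_1b_1\cdots a_jb_j,\qquad z_j=u_{j-1}b_ja_ju_j^{-1},\qquad
X_j=\{1,z_1\}\cdots\{1,z_j\}\subseteq K_i,$$
with $u_0=1$ and $X_0=\{1\}$. The element $z_j$ is conjugate to
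$b_ja_jb_j^{-1}a_j^{-1}$. Interchanging the members of some of the pairs shows
that $X_ju_j\subseteq\pi(a_1\bd b_1\bd\ldots\bd a_j\bd b_j)$. Choose pairs one
at a time so that $X_j\ne X_{j-1}$, until this is no longer possible. Let
$r_i$ be the number of pairs, $X$ the final set, and $K_i^*$ its stabilizer.
Then $r_i\leq|X|-1$.

If $X=K_i$, call the stage \emph{full} and stop. Otherwise delete the pairs
from $R_i^*$, call the result $R_{i+1}$, and let $L_{i+1}$ be the group
generated by its terms. Any two of these terms commute modulo $K_i^*$, so
$L_{i+1}'\leq K_i^*<K_i$. Stop if $L_{i+1}$ is abelian. At a stage that is not
full we have
\begin{equation}\label{eq:pairs}
r_i\leq|K_i|-|K_i^*|-1\qquad\text{and}\qquad
r_i\leq|K_i^*|+[K_i:K_i^*]-3.
\end{equation}
The first bound holds because $X$ omits a coset of $K_i^*$. For the second,
each $z_j\in K_i^*$ must enlarge the product of the earlier factors
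$\{1,z_h\}$ with $z_h\in K_i^*$, so there are at most $|K_i^*|-1$ such $z_j$.
Each $z_j\notin K_i^*$ must enlarge the image of $X_{j-1}$ in $K_i/K_i^*$,
since otherwise it would stabilize $XK_i^*=X$. So there are at most
$[K_i:K_i^*]-2$ of these.

Let $t$ be the number of stages and $\lambda$ the total number of deleted
terms. The lemma follows from the two claims below.

\medskip
\noindent\textbf{Claim 1.} $\lambda\leq n/2+2$.

Note that $c\geq5$. If $t=1$, then $\lambda\leq2m+2c-6\leq n/2+2$, because
$(c-4)(m-4)\geq0$. Let $t\geq2$. Then $c$ is odd and composite, and $c=9$
would force $k=2$, so $c\geq15$. Put $a=|K_1|$ and $W=w_1+\cdots+w_{t-1}$. We
have $3\leq a\leq|K_0^*|\leq c/3$. The second bound in \eqref{eq:pairs} gives
$r_0\leq c/3$. The first shows that at most $a-2$ pairs are deleted in all the
later stages together. Thus $\lambda\leq2(m+c/3+a+W)-8$, and it suffices to
prove
\begin{equation}\label{eq:budget}
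m+c/3+a+W\leq n/4+5.
\end{equation}

We have $|K_{i-1}|\geq3|K_i|$ and $L_i<L_{i-1}$ for $1\leq i<t$. If
$|K_{t-1}|\geq5$, it follows that
$$W\leq\sum_{i=1}^{t-1}\frac{n}{2^i\cdot5\cdot3^{t-1-i}}
=\frac{3n}5\bigl(2^{1-t}-3^{1-t}\bigr).$$
Suppose that $|K_{t-1}|=3$. As $L_{t-1}$ has cyclic Sylow subgroups, $K_{t-1}$
is not central in it, so some element of $L_{t-1}$ inverts $K_{t-1}$. This
element is not a square in the cyclic group $G/C$, whence $[G:L_{t-1}]$ is
odd. Then $[G:L_i]\geq3^i$ for $i<t$, and $W\leq(t-1)n/3^t$.

If $t\geq3$, both estimates give $W\leq n/12$, and \eqref{eq:budget} follows
from $a\leq c/3$ and $(c-6)(m-4)\geq0$. Let $t=2$. Then $W\leq n/9$ if $a=3$,
and $W\leq n/(2a)$ if $5\leq a\leq c/3$. By convexity it is enough to
consider $a=3$, $a=5$ and $a=c/3$. For these values, the right side of
\eqref{eq:budget} exceeds the left side by at least
$$\frac{5cm}{36}+2-m-\frac c3,\qquad\frac{3cm}{20}-m-\frac c3,\qquad
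\frac{cm}4+5-\frac{5m}2-\frac{2c}3,$$
respectively. Each expression is nonnegative at $(c,m)=(15,4)$ and increases
in both variables for $c\geq15$ and $m\geq4$. This proves Claim 1.

\medskip
\noindent\textbf{Claim 2.} No stage is full.

Suppose that stage $i$ is full, and write $K=K_i$ and $w=w_i$. There is a
multiple $\nu$ of $n/|K|$ with
$$2|K|+w-3\leq\nu\leq\min\{n,|R_i^*|\}.$$
Indeed, if $i=0$, then $d\geq m-1$ gives $|R_0^*|>n-m$, so $|R_0^*|\geq n$ and
we take $\nu=n$. If $i\geq1$, let $\nu$ be the least multiple of $n/|K|$ that
is at least $2|K|+w$. Then $\nu<2c/3+n/6+n/3$, whereas Claim 1 and
\eqref{eq:dlower} give $|R_i^*|\geq n/2+c-1$.

Both $\nu$ and $|R_i^*|$ are multiples of $w$, and the pairs contain at most
$2|K|-2$ terms. As long as the length exceeds $\nu$, at least $2w-1$ terms lie
outside the pairs, and we can remove $w$ of them with product in $K$. We
arrive at a subsequence $T$ of length $\nu$ that contains the pairs and has
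product in $K$. Since $X=K$, we have $\pi(T)=K$.

The other $n-\nu+d$ terms of $S$ contain $n-\nu$ terms that have product in
$K$ in some order. This follows by repeated use of $E(G/K)\leq d+n/|K|$.
Together with $T$ they form a product-one sequence of length $n$, a
contradiction.
\end{proof}

\begin{proposition}\label{prop:Z}
If every Sylow subgroup of $G$ is cyclic, then $E(G)=\dd(G)+|G|$.
\end{proposition}

\begin{proof}
Let $G$ be a counterexample of least order. It is nonabelian by Lemma
\ref{lem:known}(i), and we use the notation \eqref{eq:notation}. By
\eqref{eq:basic}, there is a sequence $S$ of length $n+d$ with
$1\notin\Pi_n(S)$. If $k=2$ or $m=3$, then Lemma \ref{lem:QWL}(i) applies to
$F$. Hence $k\geq3$ and $m\geq4$, with $m\geq6$ when $k=3$. In particular
\begin{equation}\label{eq:fc}
f+c\leq n/2 .
\end{equation}

Let $A$ be the abelian subgroup given by Lemma \ref{lem:core}. By Lemma
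\ref{lem:abelian}, $|A|\leq f$. At least $n/2+d-2\geq2f$ terms of $S$ lie in
$A$, so Lemma \ref{lem:coset} gives a coset $gB\subseteq A$ and a subsequence
$Y$. Put $v=|B|$, and let $e$ be the number of terms of $S$ outside $gB$. Then
\begin{equation}\label{eq:e}
e\leq n/2+1+f/v,\qquad|S|-e\geq n/2,
\end{equation}
where the second inequality follows from the first and \eqref{eq:dlower}.

\medskip
\noindent\textbf{Case 1. $v\geq k$.}

Given any $n/v$ terms $t_1,t_2,\ldots$, two of the cosets
$t_1\cdots t_ig^{-i}B$ with $0\leq i\leq n/v$ coincide. Since $g$ centralizes
$B$, this gives $t_{i+1}\cdots t_j\in g^{j-i}B$ for some $i<j$. Repeating the
argument, we find among the $e$ terms outside $gB$ a subsequence $T$ with
$|T|\geq e-n/v+1$ that has a product in $g^{|T|}B$.

Put $J=n-|T|-(v-1)$. By \eqref{eq:e} and \eqref{eq:fc}, $J\geq n/2-f-1\geq0$.
Since $k\leq v\leq f$ and $kf=n$, we have $n/v+v-2\leq f+k-2\leq d$.
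Therefore $J\leq|S|-e-|Y|$, and we can append to $T$ another $J$ terms from
$gB$ that are not in $Y$. The resulting $n-v+1$ terms have a product in
$g^{n-v+1}B$. Its inverse lies in $g^{v-1}B=\Pi_{v-1}(Y)$. Hence
$1\in\Pi_n(S)$, a contradiction.

\medskip
\noindent\textbf{Case 2. $v<k$.}

Put $K=B\cap C$. Among the cosets of $K$ in $gB$, choose one containing the
greatest number $y$ of terms of $S$. By \eqref{eq:e}, $y\geq n|K|/(2v)$. Put
$j=y-c-|K|+3$. We first show that
\begin{equation}\label{eq:key}
1\leq j\leq y\qquad\text{and}\qquad e+(v-1)y/j\leq n-c+1.
\end{equation}
The inequality $j\leq y$ is clear.

Suppose that $K=1$. Then $v$ is a proper divisor of $m$, so $y\geq c$,
$j\geq2$ and $y/j=1+(c-2)/j\leq c/2$. By \eqref{eq:e}, it suffices to check
that $f/v+(v+1)c/2\leq n/2$. The left side is convex in $v$. At $v=1$ the
inequality is \eqref{eq:fc}. At $v=m/2$ it reads $2/k+1/2\leq m/4$, which
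holds both when $k\geq4$ and when $k=3$ and $m\geq6$.

Suppose that $K\ne1$. Then $3\leq|K|\leq v<k<c$, so $k\geq4$ and
$f\geq c\geq9$. We have $y>c|K|/2$ and $c+|K|-3\leq c|K|/3$, whence $j>y/3$.
So it suffices to check that $f/3+3(k-2)+c\leq n/2$. This holds because
$$n/2-f/3-c\geq f(k/2-4/3)\geq9(k/2-4/3)\geq3(k-2).$$
Thus \eqref{eq:key} is proved.

In both cases $y\geq2|K|-2$. We apply Lemma \ref{lem:coset}, after a
translation into $K$, to the $y$ terms in the chosen coset. We obtain a
subgroup $B_1\leq K$ of order $b$, a coset $g_1B_1$ missing at most $|K|/b-1$
of these terms, and a subsequence $Y_1$ in $g_1B_1$ with $|Y_1|=2b-2$ and
$\Pi_{b-1}(Y_1)=g_1^{b-1}B_1$. The subgroup $B_1$ is normal in $G$, and the
commutator subgroup of $G/B_1$ has order $c/b$.

Let $S_1$ be $S$ with $Y_1$ removed, and put $n_1=n-b+1$. By \eqref{eq:basic},
$$|S_1|=n_1+d-(b-1)\geq n_1+\dd(G/B_1).$$
Let $h$ be the number of terms of $S_1$ in $g_1B_1$. Then
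$h\geq y-|K|/b-2b+3$. Since $(b-1)(c+|K|-2b)\geq0$, it follows that
$h-c/b+2\geq j$. Therefore the interval
$$I=[\,n_1-h,\ n_1-c/b+1\,]$$
contains at least $j$ integers. Its right endpoint is at least $n-c+1$.

We now work in $G/B_1$ with the $|S_1|-h$ terms of $S_1$ outside $g_1B_1$.
From those in $gB$, remove nonempty $g_1$-trivial subsequences
$U_1,\ldots,U_r$ of length at most $j$ until no more can be found. Each coset
of $B_1$ in $gB$ contains at most $y$ terms. So by Lemma \ref{lem:short},
applied in $B/B_1$, at most $(v-1)y/j$ of these terms remain. From them and
the $e$ terms outside $gB$, choose a $g_1$-trivial subsequence $U_0$, possibly
empty, that omits at most $\dd(G/B_1)$ terms. Then
$$|U_0|\leq n-c+1\quad\text{by \eqref{eq:key}},\qquad\text{and}\qquad
|U_0|+\cdots+|U_r|\geq n_1-h.$$
As $|U_i|\leq j$ for $i\geq1$, one of the sequences
$T=U_0\bd\ldots\bd U_i$ has length in $I$.

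Put $J=n_1-|T|$, so that $c/b-1\leq J\leq h$. Add to $T$ any $J$ terms of
$S_1$ from $g_1B_1$. By Lemma \ref{lem:spacer}, applied in $G/B_1$, the
resulting $n_1$ terms have a product in $g_1^{n_1}B_1$. Its inverse lies in
$g_1^{b-1}B_1=\Pi_{b-1}(Y_1)$. Again $1\in\Pi_n(S)$, a contradiction.
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:lower}, the displayed equalities follow once
$s(G)\leq\dd(G)+\exp(G)$. We distinguish two cases.

\medskip
\noindent\textbf{Case 1. $\exp(G)=|G|$.}

Here every Sylow subgroup is cyclic and $s(G)=E(G)$, so Proposition
\ref{prop:Z} applies. Suppose in addition that $H$ is a cyclic normal subgroup
of prime index $p$. Then $C\leq H\leq F<G$, so $H=F$. Any $x\notin F$
generates $G$ together with $F$, so $C_C(x)\leq C\cap Z(G)=1$. Lemma
\ref{lem:d} gives $\dd(G)=|G|/p+p-2$, and (ii) follows.

\medskip
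\noindent\textbf{Case 2. $\exp(G)\ne|G|$.}

Now $G$ has a cyclic normal subgroup $H=\langle y\rangle$ of prime index $p$,
and $\exp(G)=N$, where $N=|H|$. We follow \cite{QWL}, with Lemma
\ref{lem:abelian} taking the place of the minimality of $p$.

We have $p\mid N$. Put $K=\langle y^p\rangle$ and $q=N/p$. For $x\notin H$,
the element $x^p\in H$ has order dividing $q$ and so lies in $K$. Hence
$G/K\cong C_p\oplus C_p$, and $q\geq2$ because $G$ is nonabelian.

Suppose that $|S|=2N+p-2$ and $1\notin\Pi_N(S)$. Remove from $S$ as many
disjoint $p$-term subsequences with product in $K$ as possible. By Lemma
\ref{lem:known}(ii) there are at least $2q-2$ of them. By Lemma
\ref{lem:known}(i), applied to their products in $K$, there are no more. The
remaining $3p-2$ terms therefore contain $2p$ terms with product in $K$. All
these subsequences together form a sequence $T$ of length $2N$. By Lemma
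\ref{lem:QWL}(ii), its terms generate an abelian group $A$. Since $C_G(H)=H$,
Lemma \ref{lem:abelian} gives $|A|\leq N$. Then $1\in\Pi_N(T)$ by Lemma
\ref{lem:known}(i), a contradiction.

Hence $s(G)\leq2N+p-2$. On the other hand, $\dd(G)\geq N+p-2$ by
\eqref{eq:basic}. By \eqref{eq:lower} both bounds are attained, which proves
the equalities and (i).
\end{proof}

\section{Proofs of Theorem \ref{thm:large} and Corollary \ref{cor:sym}}

Write $\Delta=\Delta(G)$, $\alpha=\alpha(G)$ and $d=\dd(G)$. A sequence over a
subgroup $L$ is \emph{$\rho$-generating} for $L$ if its terms still generate
$L$ after any $\rho$ or fewer of them are deleted. If it is not, some proper
subgroup of $L$ misses at most $\rho$ of its terms. A chain of subgroups of
$G$ has at most $\tau$ steps, so we obtain the following.

\begin{lemma}\label{lem:descent}
For every sequence $S$ over $G$ and every $\rho\geq0$, there is a subgroup $L$
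that misses at most $\rho\tau$ terms of $S$ and for which the terms of $S$ in
$L$ are $\rho$-generating.
\end{lemma}

\begin{lemma}\label{lem:growth}
Let $R$ be a sequence over a subgroup $L$ of $G$.
\begin{enumerate}
\item If $R$ is $4\Delta\tau$-generating for $L$, then every element of $L$ is
a product of a subsequence of $R$ of length at most $4\Delta\tau$.
\item If $R$ is $20\Delta^2\tau$-generating for $L$, then $\pi(R)$ is a coset
of $L'$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $X\subseteq L$, put $\theta(u)=|Xu\setminus X|$, so that
$\theta(uu')\leq\theta(u)+\theta(u')$. If $X$ lies in a left coset of a
subgroup $H$ and $|X|\leq|H|/2$, then the mean of $\theta$ over $H$ is
$|X|-|X|^2/|H|\geq|X|/2$.

(i) Start with $X=\{1\}$. While $|X|\leq|L|/2$, some $u\in L$ has
$\theta(u)\geq|X|/2$. The unused terms generate $L$, so one of them, say $a$,
has $\theta(a)\geq|X|/(2\Delta)$. Replace $X$ by $X\cup Xa$. The size of $X$
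doubles every $2\Delta$ steps, so it exceeds $|L|/2$ within $2\Delta\tau$
steps. Construct a second such set from new terms. The product of the two
sets is $L$.

(ii) Start again with $X=\{1\}$. A step now replaces $X$ either by
$aX\cup Xa$ or by $Xab\cup Xba$, where $a$ and $b$ are unused terms. Thus $X$
always consists of products of all the terms used so far, and lies in a coset
of $L'$. Let $\delta$ be the greatest increase in $|X|$ that one step can
achieve. For unused terms $a,b$ we have $|a^{-1}Xa\setminus X|\leq\delta$ and
$\theta(aba^{-1}b^{-1})\leq\delta$. The unused terms generate $L$, so
$|x^{-1}Xx\setminus X|\leq\Delta\delta$ for all $x\in L$. Hence
$\theta\leq(2\Delta+1)\delta$ on every $L$-conjugate of a commutator
$aba^{-1}b^{-1}$. These conjugates generate $L'$, so
$\theta\leq\Delta(2\Delta+1)\delta$ on $L'$.

While $|X|\leq|L'|/2$, it follows that $\delta\geq|X|/(5\Delta^2)$. Therefore
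$|X|$ exceeds $|L'|/2$ after at most $10\Delta^2\tau$ terms have been used.
The product of two such sets, built from disjoint terms, is a coset of $L'$.
Appending the remaining terms of $R$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:large}]
We first bound $d$. If $|S|>(4\Delta\tau+1)\tau$, then Lemma \ref{lem:descent}
gives a nonempty subsequence that is $(4\Delta\tau+1)$-generating for some
subgroup. By Lemma \ref{lem:growth}(i), the inverse of any one of its terms is
a product of others. Hence $d+1\leq5\Delta\tau^2$. Note also that every
element of $G$ has order at most $\Delta+1\leq3\Delta/2$.

Let $|S|=N+d$. By \eqref{eq:basic}, it suffices to show that $1\in\Pi_N(S)$.
Apply Lemma \ref{lem:descent} with $\rho=200\Delta^4\tau^5$, and let $R$
consist of the terms of $S$ in the resulting subgroup $L$. Then
$|R|\geq N-\rho\tau\geq\alpha d$. So $R$ has a subsequence $P$ of length $d$
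whose terms lie in one coset $gL'$, where $g\in L$. Put $o=\ord(g)$.

Any $o(d+1)$ terms contain $o$ disjoint nonempty product-one subsequences,
and some nonempty collection of these has total length divisible by $o$. So
the terms outside $L$ can be split into a product-one sequence $W_0$ with
$o\mid|W_0|$ and a sequence $U$ with $|U|<o(d+1)$.

From the terms of $U\bd R$ that are not in $P$, remove nonempty $g$-trivial
subsequences of length at most $d+1$ until only $j\leq d$ terms remain. Let
$W_1$ be the union of those removed subsequences that contain a term of $U$.
Let $W_2$ be the union of the others together with $j$ terms of $P$. Then
$$|W_0|+|W_1|+|W_2|=N,\qquad
|W_1|\leq o(d+1)^2\leq\tfrac{75}2\Delta^3\tau^4.$$
The sequence $W_2$ contains all but at most $d+|W_1|$ terms of $R$, and its
product lies in $g^{|W_2|}L'$. The choice of $\rho$ ensures that
$$\rho-d-(4\Delta\tau+1)|W_1|\geq20\Delta^2\tau.$$
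So by Lemma \ref{lem:growth}(i), $W_2$ contains $|W_1|$ disjoint subsequences,
each of length at most $4\Delta\tau$ and each having $g^{-1}$ as a product.
Moreover, the rest $W_3$ of $W_2$ is $20\Delta^2\tau$-generating for $L$.

Since $W_1$ is $g$-trivial, placing one of these subsequences after each of
its terms gives a product-one sequence. The product of $W_3$ lies in
$g^{|W_2|+|W_1|}L'=g^{N-|W_0|}L'=L'$, so $W_3$ is product-one by Lemma
\ref{lem:growth}(ii). Hence $W_0\bd W_1\bd W_2$ is product-one of length $N$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sym}]
Let $L$ be any permutation group of degree $n$. Kov\'acs and Praeger \cite{KP}
proved that $[L:L']\leq3^{n/3}$. Babai and Seress \cite{BS} proved that, for
any generating set $X$ of $L$, each element of $L$ is a word in
$X\cup X^{-1}$ of length at most $D$, where $D=e^{(1+o(1))\sqrt{n\ln n}}$
depends only on $n$. Applied to cyclic groups, this bounds all element orders
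by $2D+1$. Thus $\alpha(G)\leq3^{n/3}$, $\Delta(G)\leq2D^2$ and
$\tau\leq n^2$. The bound in Theorem \ref{thm:large} is therefore at most
$3^{n/3}e^{o(n)}$. By the prime number theorem,
$$\exp(G)\geq\tfrac12\operatorname{lcm}(1,\ldots,n)=e^{(1+o(1))n}.$$
Since $3^{1/3}<e$, Theorem \ref{thm:large} applies with $N=\exp(G)$ for all
large $n$, and \eqref{eq:lower} completes the proof.
\end{proof}

\section{Further consequences and problems}

Following \cite{Gao03,QWL}, the \emph{stabilization threshold} $\ell(G)$ is
the least $t\geq1$ such that $s_{j\exp(G)}(G)=\dd(G)+j\exp(G)$ for all
$j\geq t$, and is infinite if there is no such $t$. Theorem \ref{thm:large}
gives the following at once.

\begin{corollary}
For every nontrivial finite group $G$,
$$\ell(G)\leq\left\lceil
\frac{5\alpha(G)\Delta(G)\tau^2+200\Delta(G)^4\tau^6}{\exp(G)}
\right\rceil<\infty.$$
\end{corollary}

If $s(G)=\dd(G)+\exp(G)$, then removing product-one subsequences of length
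$\exp(G)$ one at a time shows that $\ell(G)=1$, as observed in
\cite[Proposition 4.4]{QWL}. We therefore obtain all the generalized
constants.

\begin{corollary}
Let $G$ be as in Theorem \ref{thm:main} or Corollary \ref{cor:sym}. Then
$$s_{j\exp(G)}(G)=\dd(G)+j\exp(G)=\eta(G)+j\exp(G)-1$$
for all $j\geq1$. In particular, $E(G)=\dd(G)+|G|$.
\end{corollary}

Lemma \ref{lem:d} gives explicit values for composite indices as well.

\begin{example}
Let $G=C_c\rtimes C_m$ be a Frobenius group with kernel $C_c$, and let $z$ be
coprime to $cm$. Then $s(G\times C_z)=cmz+cz+m-2$. For instance, the affine
group of a field of odd prime order $p$ has $s(G)=p^2+p-3$.
\end{example}

Some restriction on $G$ is necessary in Theorem \ref{thm:main}, since
$s(G)>\dd(G)+\exp(G)$ for $G=D_{2n}\times C_2$ with $n\geq4$ even
\cite[Example 4.1]{QWL}. These groups are not metacyclic, while all the groups
in Theorem \ref{thm:main} are. We have not been able to settle the following
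questions.

\begin{problem}
Does $s(G)=\dd(G)+\exp(G)$ hold for every nonabelian metacyclic group?
\end{problem}

\begin{problem}
Does equality hold in \eqref{eq:dlower} for every nonabelian group with cyclic
Sylow subgroups? For groups with trivial centre this is a case of a conjecture
of Bass {\rm\cite{Bass}}.
\end{problem}

\begin{thebibliography}{99}
\small
\bibitem{ABR} D. V. Avelar, F. E. Brochero Mart\'{\i}nez and S. Ribas, On the
direct and inverse zero-sum problems over $C_n\rtimes_sC_2$, J. Combin. Theory
Ser. A 197 (2023), 105751.

\bibitem{BS} L. Babai and \'A. Seress, On the diameter of permutation groups,
European J. Combin. 13 (1992), 231--243.

\bibitem{Bass} J. Bass, Improving the Erd\H{o}s-Ginzburg-Ziv theorem for some
non-abelian groups, J. Number Theory 126 (2007), 217--236.

\bibitem{BM} M. Brescia and E. Mazumdar, Combinatorial invariants for
metacyclic groups, arXiv:2611.11628.

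\bibitem{DGM} M. DeVos, L. Goddyn and B. Mohar, A generalization of Kneser's
addition theorem, Adv. Math. 220 (2009), 1531--1548.

\bibitem{EGZ} P. Erd\H{o}s, A. Ginzburg and A. Ziv, Theorem in the additive
number theory, Bull. Res. Council Israel 10F (1961), 41--43.

\bibitem{Gao96} W. Gao, A combinatorial problem on finite abelian groups,
J. Number Theory 58 (1996), 100--103.

\bibitem{Gao03} W. Gao, On zero-sum subsequences of restricted size II,
Discrete Math. 271 (2003), 51--59.

\bibitem{Survey} W. Gao and A. Geroldinger, Zero-sum problems in finite
abelian groups: a survey, Expo. Math. 24 (2006), 337--369.

\bibitem{GG} A. Geroldinger and D. J. Grynkiewicz, The large Davenport
constant I: groups with a cyclic, index 2 subgroup, J. Pure Appl. Algebra 217
(2013), 863--885.

\bibitem{KP} L. G. Kov\'acs and C. E. Praeger, Finite permutation groups with
large abelian quotients, Pacific J. Math. 136 (1989), 283--292.

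\bibitem{OZ} J. S. Oh and Q. Zhong, On Erd\H{o}s-Ginzburg-Ziv inverse theorems
for dihedral and dicyclic groups, Israel J. Math. 238 (2020), 715--743.

\bibitem{Olson} J. E. Olson, Sums of sets of group elements, Acta Arith. 28
(1975), 147--156.

\bibitem{Qu} Y. Qu, The Erd\H{o}s-Ginzburg-Ziv theorem for finite groups,
arXiv:2610.26122.

\bibitem{QL} Y. Qu and Y. Li, On a conjecture of Zhuang and Gao,
arXiv:2107.06969.

\bibitem{QW} Y. Qu and G. Wang, The Gao-Zhuang conjecture for the Heisenberg
group over $\mathbb F_p$, arXiv:2608.23319.

\bibitem{QWL} Y. Qu, G. Wang and Y. Li, The equality between the
Erd\H{o}s-Ginzburg-Ziv constant and the short product-one constant for finite
nonabelian groups, arXiv:2608.15568.

\bibitem{Reiher} C. Reiher, On Kemnitz' conjecture concerning lattice-points
in the plane, Ramanujan J. 13 (2007), 333--337.

\bibitem{Robinson} D. J. S. Robinson, A Course in the Theory of Groups, 2nd
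ed., Springer, 1996.

\bibitem{Scherk} P. Scherk, Distinct elements in a set of sums, Amer. Math.
Monthly 62 (1955), 46--47.

\bibitem{WZ} G. Wang and X. Zeng, The equality $s(G)=\eta(G)+\exp(G)-1$ fails
for $G=C_2^7\oplus C_6$, arXiv:2611.01972.

\bibitem{ZG} J. Zhuang and W. Gao, Erd\H{o}s-Ginzburg-Ziv theorem for dihedral
groups of large prime index, European J. Combin. 26 (2005), 1053--1059.
\end{thebibliography}

\end{document}
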